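\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\X{\mathcal{X}}
\def\Enc{\mathcal{E}}
\def\I{\mathcal{I}}
\def\Red{\mathfrak{R}}
\def\Z{\mathbb{Z}}
\def\Ex{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{The Redundancy--Delay Exponent of Rational Memoryless Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a memoryless source is compressed losslessly under a strict end-to-end delay constraint, the least possible redundancy is known to decay exponentially with the delay. The exponent of this decay is determined here for every source with rational symbol probabilities. It is the value of an explicit linear program built from the prime factorizations of the probabilities. For the uniform source on $m$ symbols, $m$ not a power of two, it equals $\frac43\log m$, and a closed form is given for every rational Bernoulli source. It is also shown that every source, rational or not, has exponent at least $\frac43\log(1/p_{\min})$, and the constant $\frac43$ is the best possible. The code is obtained from unbiased random distortions of the source measure. The converse rests on the $p$-adic Subspace Theorem.
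\end{abstract}

\section{Introduction}

A lossless encoder that must let the decoder reproduce each source symbol within $d$ further symbols cannot, in general, reach the entropy. Let $\Red(P,d)$ be the least excess rate for a memoryless source $P$ over a finite alphabet $\X$. For block and phrase codes the excess rate typically decays polynomially with the delay \cite{Khodak,BDS}. Shayevitz, Meron, Feder and Zamir \cite{SMFZ} showed that sequential codes do exponentially better, and posed the problem of finding the exponents
\[
\underline E(P)=\liminf_{d\to\infty}-\frac1d\log\Red(P,d),\qquad
\overline E(P)=\limsup_{d\to\infty}-\frac1d\log\Red(P,d).
\]
Write $p$ for the least symbol probability and $L=\log(1/p)$. They proved that $\underline E(P)$ is at least the R\'enyi entropy $H_2(P)$, and that $\overline E(P)\le 8\log(|\X|/p)$ for Lebesgue-almost every source.

These bounds are at least a factor of $16$ apart. Moreover, the probabilities handed to an actual encoder are rational, and an almost-everywhere statement says nothing about them. The regularity condition behind the upper bound fails, for instance, for every uniform source. Even for the conversion of fair ternary digits into bits, the results of \cite{SMFZ} do not show that the exponent exists or is finite.

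In this paper we solve the problem for all rational sources. For a prime $\ell$, let $|\cdot|_\ell$ be the $\ell$-adic absolute value. For $0\le s\le L$ define
\begin{equation}\label{eq:gamma}
\gamma(s)=\sum_{\ell\ \mathrm{prime}}\ \max\Big\{\sum_{x}Q(x)\log|P(x)|_\ell\ :\ \sum_xQ(x)\log\frac1{P(x)}\ge s\Big\},
\end{equation}
where each maximum is over probability distributions $Q$ on $\X$. Only finitely many primes contribute. A source is \emph{dyadic} if all its probabilities are powers of two, in which case the redundancy is zero.

\begin{theorem}\label{thm:main}
Let $P$ be rational and not dyadic, and let $s^*$ be the unique solution of $\gamma(s)=\frac32s$. Then $\underline E(P)=\overline E(P)=2s^*$.
\end{theorem}

We write $E(P)$ for the common value.

\begin{corollary}\label{cor:values}
Let $P$ be rational and not dyadic, with least common denominator $C$.
\begin{enumerate}[(i)]
\item $\frac43L\le E(P)<2L$, with equality on the left if and only if every probability is an integer multiple of $p$. In particular, $E(P)=\frac43\log|\X|$ if $P$ is uniform.
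\item $E(P)\ge 2L\cdot\dfrac{2\log C}{2\log C+L}$.
\item If $P=\big(\frac m{m+n},\frac n{m+n}\big)$ with $m<n$ coprime, then
\[
E(P)=\frac{4\log n}{3\log n-\log m}\,\log\frac{m+n}m .
\]
\end{enumerate}
\end{corollary}

The exponent thus depends on the arithmetic of the source. It is about $2.11$ for a coin of bias $1/3$, and about $3.01$ for a coin of bias $0.333$. The lower bound $H_2(P)$ is about $0.85$ for both. Our construction also improves on $H_2(P)\le L$ for every source.

\begin{theorem}\label{thm:all}
Every memoryless source satisfies $\underline E(P)\ge\frac43L$.
\end{theorem}

The equation $\gamma(s)=\frac32s$ has a simple meaning. The code space of a source word is a union of binary intervals, each filled by some of the word's continuations of length $d$. If the shortest interval has relative length $2^{-sd}$, then rounding the code space costs about $2^{-2sd}$. This interval is filled by continuations of probability at most about $2^{-sd}$, whose total probability is confined to a lattice of spacing $2^{-\gamma(s)d}$. Missing the length by that much costs $2^{-2\gamma(s)d}/2^{-sd}$. The two costs balance at $s^*$. The work is to show that a code can keep this balance at all times, and that no code can do better by exploiting numerical coincidences.

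\textit{Related work.} The model is that of \cite{SMFZ}. Our converse starts from the interval representation and the instantaneous redundancy introduced there, and shares the idea of playing two kinds of loss against each other. We know of no published work that determines the exponent of a non-dyadic source. Diophantine approximation is used for variable-to-variable codes in \cite{Khodak,BDS}, and for the precision of stored probabilities in \cite{Reznik}. A separate line of work measures delay in encoded bits \cite{YTH,SKM,HI}. Three of our tools come from other fields. Splitting a mass according to its binary digits goes back to Knuth and Yao \cite{KY}. Lemma \ref{lem:duality} adapts to martingales the duality estimate of Pierre and Schmitt \cite{PS}; see \cite{BMM} for its $H^{-1}$ form and a discrete version. The use of the Subspace Theorem against repeated approximations follows the pattern of \cite{CZ,AB}.

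\textit{Organization.} Section \ref{sec:prelim} sets up the model. Section \ref{sec:cut} shows how to cut a set into pieces of dyadic mass. Section \ref{sec:lower} builds the code, proving the lower bound in Theorem \ref{thm:main} as well as Theorem \ref{thm:all}. Section \ref{sec:upper} proves the converse, and Section \ref{sec:conc} lists what remains open. The proofs of Corollary \ref{cor:values} and of three elementary lemmas are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Logarithms are to base $2$, and a \emph{power of two} is a number $2^k$ with $k\in\Z$. We write $y\preceq z$ if the word $y$ is a prefix of $z$. Two words are \emph{incomparable} if neither is a prefix of the other. Let $\Omega=\X^\infty$, and let $[y]$ be the cylinder of sequences that begin with $y$. All subsets of $\Omega$ below are finite unions of cylinders. A set has \emph{depth} at most $n$ if it is a union of cylinders of length $n$.

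For a positive rational $q$ we have $|q|_\ell=\ell^{-\ord_\ell q}$ and $\prod_\ell|q|_\ell=1/q$. The gcd of finitely many positive rationals is the positive generator of the additive group they generate. Its $\ell$-adic absolute value is the largest of theirs.

\subsection{Sources}
We assume $|\X|\ge2$ and $p>0$. Fix a letter $a$ with $P(a)=p$, and another letter $b$. For a rational source with least common denominator $C$, put $A(y)=C^{|y|}P(y)$. This is an integer, it is multiplicative under concatenation, and the numbers $A(x)$, $x\in\X$, have gcd $1$. Let $\Sigma$ consist of $2$ and the primes dividing $C\prod_xA(x)$. A \emph{$\Sigma$-unit} is a product of integer powers of these primes.

Each term of \eqref{eq:gamma} is the value of a linear program that is feasible on $[0,L]$. Hence $\gamma$ is continuous and nonincreasing. At $s=L$ only letters of probability $p$ can be used, so $\gamma(L)=L$. Therefore $s^*$ exists, is unique, and satisfies $\frac23L\le s^*<L$. The empirical distribution of a word $y\in\X^n$ with $P(y)\le2^{-sn}$ is feasible in \eqref{eq:gamma}, so
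\begin{equation}\label{eq:gcd}
\gcd\{P(y):y\in\X^n,\ P(y)\le2^{-sn}\}\ \ge\ 2^{-\gamma(s)n}.
\end{equation}

\subsection{Encoders and Redundancy}
As in \cite{SMFZ}, an \emph{encoder} is a map $\Enc:\X^*\to\{0,1\}^*$ such that $\Enc(y)$ is the longest common prefix of the strings $\Enc(yx)$, $x\in\X$. Given a bit string, the decoder outputs the longest common prefix of all words whose encoding extends that string. The \emph{delay} is at most $d$ if the decoder's output on $\Enc(yz)$ extends $y$ whenever $|z|=d$. The function $\Red(P,d)$ is the infimum, over such encoders, of
\[
\limsup_{n\to\infty}\ \tfrac1n\Ex|\Enc(X^n)|-H(P).
\]
Both of our bounds also hold with $\liminf$ in place of $\limsup$.

Our codes come from nested partitions. A \emph{piece tree} is a finite tree whose vertices, called \emph{pieces}, are nonempty subsets of $\Omega$. Each piece $T$ has a weight $\wt(T)$, which is a power of two, and a \emph{stem}, which is a word $y$ with $T\subseteq[y]$. The top piece is $\Omega$, with weight $1$. The children of a piece $T$ with stem $y$ partition $T$, have depth at most $|y|+d$, and have total weight at most $\wt(T)$. The leaves are cylinders.

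\begin{lemma}\label{lem:tree}
If all leaves of a piece tree have length at least $N\ge1$, then
\[
\Red(P,d)\le\frac1N\sum_{T\ \mathrm{leaf}}P(T)\log\frac{P(T)}{\wt(T)} .
\]
\end{lemma}

\section{Cutting a Set into Dyadic Pieces}\label{sec:cut}

This section proves Theorem \ref{thm:cut}, the basic step in building a piece tree. Throughout, $P$ is rational, $s=s^*$ and $r=|\Sigma|$. An integer $K\ge7$ is fixed, and $d$ is large. Put
\begin{gather*}
h=\lceil d^{1/2}\rceil,\qquad t=\lceil d^{3/4}\rceil,\qquad M=\Big\lfloor\frac d{(K+r+4)h}\Big\rfloor,\qquad W=Mh,\qquad D=(K+r+2)W,\\
\sigma=2^{-sh},\qquad \rho=\sigma^M=2^{-sW},\qquad\delta=\rho^K .
\end{gather*}
Thus $D+2W\le d$, and our goal is a redundancy of roughly $\delta^2$. Let $u_j$ be the largest power of two not exceeding $\rho^{K+j}$. Implied constants may depend on $P$ and $K$. The symbol $2^{O(t)}$ denotes a factor whose logarithm is $O(t)$ in absolute value. Since $t=o(W)$, such a factor is negligible against any fixed positive power of $\rho$.

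\subsection{Proof Outline}
We distort $P$ slightly into a measure $\mu$, write the mass of a set in binary, and look for one piece per digit. The smallest digit has relative size about $\delta$ and must be matched to within about $\delta^{3/2}$. Different primes call for different letter frequencies in \eqref{eq:gamma}, so a piece with this accuracy may have to be spread over distant cylinders. Such a piece must itself be cut soon afterwards, when little extra depth is available.

We therefore spread the piece along a tree, and choose the masses of its branches in advance so that each has a short binary expansion. This is a problem of inhomogeneous Diophantine approximation. Its accuracy depends on the local ratio $\xi$ of $\mu$ to $P$, and we can bound it well only on average over $\xi$. Section \ref{sec:lower} shows that the average is what counts.

\subsection{Combs, Blocks and Rounding}
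The first lemma realizes prescribed probabilities by sets that we call \emph{combs}.

\begin{lemma}\label{lem:comb}
There are a $\Sigma$-unit $\kappa$, constants $t_0,\theta_0>0$, and pairwise incomparable words $w_0,w_+,w_-$ of length at most $t_0$, all depending only on $P$, with the following property. For every $n\ge1$ and $\theta\in\kappa C^{-n}\Z\cap[\theta_0,4\theta_0/p]$ there is a set $G$ of depth at most $n+t_0$ such that:
\begin{enumerate}[(i)]
\item $P(G)=\theta$, $\ [w_0]\cup[w_+]\subseteq G$, and $[w_-]\cap G=\emptyset$;
\item if $G$ meets $[y]$, then it contains $[yy']$ for some $y'$ of length $t_0$, and the same holds for $\Omega\setminus G$.
\end{enumerate}
For a source that need not be rational, this holds for every $\theta\in[\theta_0,4\theta_0/p]$, with $|P(G)-\theta|\le p^n$ in place of equality.
\end{lemma}

Next we construct pairwise incomparable words $\beta_1,\dots,\beta_r$, the \emph{blocks}, with
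\begin{equation}\label{eq:blocks}
|\beta_i|\le h+O(1),\qquad P(\beta_i)=2^{O(1)}\sigma,\qquad A_*:=\gcd\nolimits_iA(\beta_i)\le2^{O(1)}C^h\sigma^{3/2}.
\end{equation}
For the $i$th prime in $\Sigma$, take a maximizer $Q$ in \eqref{eq:gamma}. Form a word $y_i$ of length $h$ with $\lfloor hQ(x)\rfloor$ copies of each $x\ne a$, the other letters being $a$. Then $P(y_i)\le\sigma$, and $\gcd_iP(y_i)\le2^{-\gamma(s)h+O(1)}=2^{O(1)}\sigma^{3/2}$. Let $\beta_i$ be a label for $i$, of fixed length, followed by the shortest prefix of $y_i$ of probability at most $\sigma$. Since $A(\beta_i)$ divides a constant multiple of $A(y_i)$, \eqref{eq:blocks} follows.

Finally, call a triple $(\Lambda,u,\tau)$ \emph{admissible} if $u$ and $\tau$ are powers of two, $\Lambda$ is a $\Sigma$-unit, all three satisfy $|\ord_\ell(\cdot)|\le d^2$ for every $\ell$, and
\[
\tau\le4,\qquad\max(\Lambda,u)\le2\rho\tau,\qquad u\Lambda^2\le\delta^2\tau^2 .
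\]

\begin{lemma}\label{lem:round}
There is a function $\eta:[1,2)\to[\delta,8\rho]$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\xi\in[1,2)$, every admissible triple and every real $x$, some integer $0\le i\le\tau\sqrt\rho/\Lambda$ puts $x+i\xi\Lambda$ within
\begin{equation}\label{eq:epsbar}
\bar\eps=\min\{2\eta(\xi)\sqrt\tau,\ 4\rho\tau\}
\end{equation}
of $u\Z$.
\item $[1,2)$ has a finite partition into sets $\Xi$, on each of which $\eta$ is a constant $\eta_\Xi\ge\operatorname{diam}\Xi$, such that $\Theta:=\sum_\Xi\eta_\Xi^3\le\delta^2/\rho$.
\end{enumerate}
\end{lemma}

\subsection{Moves and Bundles}
A \emph{density} is a positive function $f$ on $\Omega$ that depends on finitely many letters. The \emph{mass} of a set $S$ is $\mu(S)=\int_Sf\,dP$. A \emph{move} replaces $f$ by $(1+e)f$, where $e$ is a random function with finitely many outcomes, $|e|\le\sqrt\rho$, and
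\[
\Ex\,e(\omega)=0\quad\text{for every }\omega\in\Omega .
\]
Its \emph{cost} is $\Ex\int e^2dP$. In a sequence of moves these expectations are conditional on the past.

A cylinder is \emph{flat} if $f$ is constant on it. A set $S$ is \emph{thick from depth $n$} if, whenever $|y|\ge n$ and $[y]$ meets $S$, the set $S$ contains a flat cylinder $[yy']$ with $|y'|=t$.

A \emph{frame of order $k\le4KM$} is a family of words
\[
\chi_0\,\beta_{i_1}\,\chi_1\,\beta_{i_2}\cdots\beta_{i_k}\,\chi_k,\qquad i_1,\dots,i_k\in\{1,\dots,r\},
\]
called its \emph{tips}. The \emph{spacers} $\chi_0,\dots,\chi_k$ do not depend on the indices, and have total length $O(t)$. A \emph{$j$-node} is a prefix of a tip that ends with its $(jM)$th block; the $0$-node is the empty word. There are fewer than $2^{t/2}$ tips. Each tip has probability $2^{O(t)}\sigma^k$, and each $j$-node has probability $2^{O(t)}\rho^j$.

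Fix $\xi\in[1,2)$ and $0\le j\le2K$. A \emph{bundle of generation $j$} is a set $T$ together with a frame and a $j$-node $y$, its \emph{stem}, that satisfy the following conditions. Here $z$ ranges over the tips extending $y$.
\begin{enumerate}[(B1)]
\item $T\subseteq\bigcup_z[z]$, the depth of $T$ is at most $|y|+D$, and $f\le4$ on $T$.
\item There is a word $w$ of length $O(t)$ such that, for every $z$, $[zw]\subseteq T$ and $f=\xi$ on $[zw]$.
\item Each $T\cap[z]$ is thick from depth $|z|+O(t)$.
\item $\mu(T\cap[y'])\in u_{j'}\Z$ for every $j'\ge j$ and every $j'$-node $y'\succeq y$.
\end{enumerate}
By (B1) and (B2), $\mu(T)=2^{O(t)}\sigma^k$.

\begin{theorem}\label{thm:cut}
Let $T$ be a bundle of generation $j$. There are a move and a jointly random partition of $T$ into $O(d)$ bundles of generation $j$, with the same stem, whose masses after the move are the terms of the binary expansion of $\mu(T)$. The move is supported in $T$, depends on the first $|y|+D$ letters, and costs at most $2^{O(t)}\eta(\xi)^2$.
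\end{theorem}

The constants implied in the definition may be larger for the new bundles than for $T$. This is harmless, as the theorem will be iterated at most $2K+1$ times.

\subsection{Proof of Theorem \ref{thm:cut}}
Write $\mu(T)=\tau_1+\dots+\tau_J$ with powers of two $\tau_1<\dots<\tau_J$. Then $u_j\le\tau_1$ and $\tau_J\le4$, so $J=O(d)$. Also $\tau_1+\dots+\tau_{J-1}<\mu(T)/2$. Choose distinct words $\alpha_1,\dots,\alpha_J$ of a common length $O(\log d)$. We construct a piece $T_i$ for each $i<J$, and let $T_J$ be the rest of $T$. Fix $i<J$ and put $\tau=\tau_i$.

\emph{Step 1: placing the piece.} Start from the words $c=zwaa\alpha_i$, one for each tip $z\succeq y$, and consider the inequality
\begin{equation}\label{eq:fit}
\tau\le(2\theta_0/p)\,\xi\sum\nolimits_cP(c).
\end{equation}

Suppose it holds (the \emph{small case}). Replace every $c$ by $c\beta_1,\dots,c\beta_r$, and repeat this as often as possible without violating \eqref{eq:fit}. Each replacement multiplies the sum by $2^{O(1)}\sigma$, and $\tau\ge\rho^{3K}/2$, so the order stays below $4KM$. Then append the letter $a$ to all the words as often as possible without violating \eqref{eq:fit}, which is $O(h)$ times. Put $o_c=0$ and $\bar m_c=\tau P(c)/\sum_{c'}P(c')$.

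Suppose \eqref{eq:fit} fails (the \emph{large case}). Then $\tau=2^{O(t)}\mu(T)$. Give the tip $z$ the share $\tau\mu(T\cap[z])/\mu(T)$. Append $O(t)$ copies of $a$ to all the words $c$, so that each share is at least $3\theta_0\xi P(c)$. Split $(T\cap[z])\setminus[zwaa]$ into \emph{atoms}, its intersections with the cylinders of length $|z|+n_1$. We take $n_1=O(t)$, the same for all $i$, so large that $n_1\ge|w|+2$, that (B3) applies from depth $|z|+n_1$, and that each atom has mass at most $\theta_0\xi P(c)$. Give unused atoms to $T_i$ until the share exceeds their total mass $o_c$ by an amount $\bar m_c\in[2\theta_0,3\theta_0]\,\xi P(c)$. The atoms do not run out: they carry at least three quarters of $\mu(T\cap[z])$, while the shares for all $i<J$ total less than half of it.

In both cases the words $c$ are the tips extending $y$ of a frame of some order $k'$, whose nodes include the old ones, and
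\begin{equation}\label{eq:ideal}
\sum_c(o_c+\bar m_c)=\tau,\qquad2\theta_0\le\frac{\bar m_c}{\xi P(c)}\le\frac{2\theta_0}p,\qquad P(c)=2^{O(t)}\tau .
\end{equation}
Since $\tau\ge u_j$, the last relation gives
\begin{equation}\label{eq:order}
k'h\le(K+j)W+O(t),\qquad|c|\le|y|+KW+O(t).
\end{equation}
Apply Lemma \ref{lem:comb} inside $[c]$, with $n=|y|+D-t_0-|c|\ge1$. It provides a comb of depth at most $|y|+D$ with any mass $m_c$ that satisfies
\begin{equation}\label{eq:avail}
m_c\in\xi g_c\Z,\qquad|m_c-\bar m_c|\le\theta_0\xi P(c),\qquad\text{where }g_c=\kappa A(c)C^{t_0-|y|-D}.
\end{equation}

\emph{Step 2: the lattices.} Form a tree with top vertex $y$. The children of a $j'$-node are the $(j'+1)$-nodes extending it or, if there are none, the words $c$ extending it. The tree has $\nu=2^{O(t)}$ vertices, and $j'\le K+j$ for all its nodes, by \eqref{eq:order}. For a vertex $y'$, let $g_{y'}$ be the gcd of the $g_c$ below it. The spacers are common to all tips, so for a $j'$-node \eqref{eq:blocks} and \eqref{eq:order} give
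\[
g_{y'}=2^{O(t)}\,C^{-|y|-D}A(y')\,A_*^{\,k'-j'M}
\le2^{O(t)}\,C^{-D}\cdot\rho^{j'}C^{(j'-j)W}\cdot\big(C^W\rho^{3/2}\big)^{K+j-j'} .
\]
For each child $y''$ of $y'$, the ratio $g_{y''}/g_{y'}$ is a product of at most $M$ of the integers $A(\beta_i)/A_*$. Hence $\Lambda_{y'}:=g_{y'}\prod_i(A(\beta_i)/A_*)^M$ is a common multiple of the $g_{y''}$, and $\Lambda_{y'}\le g_{y'}C^{rW}$. Using $D=(K+r+2)W$ and $C^{-W}\le\rho$, we obtain
\begin{equation}\label{eq:Lambda}
g_{y'}\le\Lambda_{y'}\le\rho^{\,1+(3K+3j-j')/2}.
\end{equation}
The triple $(\Lambda_{y'},u_{j'+1},\tau)$ is admissible. Indeed, $\tau\ge\rho^{K+j}/2$, so $j\le j'\le K+j$ gives $\max(\Lambda_{y'},u_{j'+1})\le2\rho\tau$, and
\[
u_{j'+1}\Lambda_{y'}^2/\tau^2\le4\rho^{\,(K+j'+1)+(2+3K+3j-j')-2(K+j)}=4\rho^{\,2K+j+3}\le\delta^2 .
\]
With $\bar\eps$ as in \eqref{eq:epsbar}, \eqref{eq:Lambda} also gives $g_y\le\bar\eps$.

\emph{Step 3: choosing the masses.} A quantity indexed by a vertex denotes the sum over the words $c$ below it. We claim that for any real $o_c,\bar m_c$ with $o_y+\bar m_y=\tau$, there are $m_c\in\xi g_c\Z$ and real $\eps_c$ such that $|m_c-\bar m_c|\le3\nu\tau\sqrt\rho$, $\ |\eps_c|\le\nu\bar\eps$, and
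\begin{equation}\label{eq:plan}
o_y+m_y+\eps_y=\tau,\qquad o_{y'}+m_{y'}+\eps_{y'}\in u_{j'}\Z\quad\text{for every $j'$-node }y'\succeq y .
\end{equation}
We choose the sums from the top down. Let $m_y$ be the point of $\xi g_y\Z$ nearest to $\bar m_y$, and let $\eps_y=\bar m_y-m_y$.

Suppose $m_{y'}\in\xi g_{y'}\Z$ and $\eps_{y'}$ have been chosen. By the definition of the gcd, $m_{y'}$ is a sum of numbers $m_{y''}\in\xi g_{y''}\Z$ over the children $y''$. For every child but the last, change $m_{y''}$ by a multiple of $\xi\Lambda_{y'}$ to bring it within $\xi\Lambda_{y'}$ of $\bar m_{y''}$. If the children are words $c$, put $\eps_{y''}=0$. If they are nodes, use Lemma \ref{lem:round}(i) to change $m_{y''}$ by a further multiple, so that $o_{y''}+m_{y''}+\eps_{y''}\in u_{j'+1}\Z$ for some $|\eps_{y''}|\le\bar\eps$. In either case $|m_{y''}-\bar m_{y''}|\le3\tau\sqrt\rho$.

The last child receives what remains of $m_{y'}$ and $\eps_{y'}$. Its $m$ has changed by a multiple of $\xi\Lambda_{y'}$, so it stays in its lattice. If it is a node, it satisfies \eqref{eq:plan} because $u_{j'+1}$ divides $u_{j'}$. Its deviations are at most the sums of those of its parent and its siblings. The claim follows.

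\emph{Step 4: removing the bias.} For any signs $\varsigma_c=\pm1$, apply the claim to $o_c+\varsigma_c\nu\bar\eps$ and $\bar m_c-\varsigma_c\nu\bar\eps$, and absorb the shift of $o_c$ into $\eps_c$. This gives a solution of \eqref{eq:plan} for the original data, with
\[
0\le\varsigma_c\eps_c\le2\nu\bar\eps,\qquad|m_c-\bar m_c|\le4\nu\tau\sqrt\rho .
\]
By \eqref{eq:ideal} it satisfies \eqref{eq:avail}. The vectors $(\eps_c)$ so obtained meet every closed orthant, so no hyperplane strictly separates them from the origin. We may therefore choose among these solutions at random so that $\Ex\eps_c=0$ for every $c$.

Let $T_i$ consist of its atoms and the combs of masses $m_c$. The move adds the mass $\eps_c$ uniformly to $[cw_+]\subseteq T_i$, and removes it uniformly from $[cw_-]\subseteq T_J$. These cylinders do not depend on the random choice, so $\Ex e=0$ pointwise. They have probability $2^{O(t)}\tau$. Hence $|e|\le2^{O(t)}\rho\le\sqrt\rho$, and the cost is at most $2^{O(t)}\bar\eps^2/\tau\le2^{O(t)}\eta(\xi)^2$. We do this for all $i<J$ at once; the supports are disjoint.

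\emph{Step 5: the pieces are bundles.} By \eqref{eq:plan}, $T_i$ has mass $\tau_i$ and satisfies (B4). In the small case we give it the new frame, and in the large case the old one. Condition (B1) follows from \eqref{eq:order}. The cylinders $[cw_0]$ give (B2). Lemma \ref{lem:comb}(ii) and the choice of $n_1$ give (B3), since the move is constant on the subcylinders of $[c]$ of length $|c|+t_0$.

The piece $T_J$ keeps the old frame. The move preserves each $\mu(T\cap[z])$, so $\mu(T_J)=\tau_J$ and (B4) follow by subtraction. Condition (B1) is inherited, and the cylinders $[zwaa\alpha_J]$ give (B2).

For (B3), let $y'\succeq z$ be longer than $|z|+n_1$ and than $zwaa\alpha_1$, and suppose that $[y']$ meets $T_J$. Outside the cylinders $[zwaa\alpha_i]$, $i<J$, only whole atoms were removed and $f$ is unchanged. So suppose $y'\succeq zwaa\alpha_i$. If $y'$ extends one of the words $c$ of $T_i$, use Lemma \ref{lem:comb}(ii). If some $c$ extends $y'$ by at most $t/2$ letters, use $[cw_-]$. Otherwise, since there are fewer than $2^{t/2}$ words $c$, some extension of $y'$ by $\lceil t/2\rceil$ letters is incomparable with all of them. Its cylinder is flat and lies in $T_J$. \hfill$\square$

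\section{A Lower Bound for $\underline E(P)$}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every rational source satisfies $\underline E(P)\ge2s^*$.
\end{theorem}

We keep the parameters of Section \ref{sec:cut}, and construct a random piece tree together with a density $f$, initially $1$. The weight of a piece is its mass when it is created.

\subsection{The Scheme}
A \emph{cell} with stem $v$ is a nonempty set $S\subseteq[v]$ of depth at most $|v|+D$, which is thick from depth $|v|$, and whose mass is a multiple of some power of two $u\ge\rho^{K-1}\mu(S)$. The top piece $\Omega$ is a cell with empty stem.

Fix a horizon $N$. For $n=0,\dots,N-1$ in turn, we run the following \emph{stage} on every cell $S$ whose stem $v$ has length $n$. We check below that $f$ varies by a factor of at most $2$ on $S$ during the first three steps.

\emph{1) Shake.} Choose a flat cylinder $[vw]\subseteq S$ with $|w|=t$. Let $\xi\in[1,2)$ be the value of $P(v)f$ on it, multiplied by a suitable power of two. In this step and the next we delete the prefix $v$, condition on $[v]$, and multiply all masses by that power of two. Then $f=\xi$ on $[w]$, and $f\le4$ on $S$.

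With a fair random sign, multiply $f$ by $1\pm\eta(\xi)$ on $[wab]$ and by $1\mp\eta(\xi)$ on $[wba]$. This move preserves $\mu(S)$. Now $S$ is a bundle of generation $0$, whose only tip is the empty word. Condition (B2) holds with the word $waa$, and (B4) holds because $\mu(S)\ge p^t\ge\rho$.

\emph{2) Cut.} For $j=0,\dots,2K$, cut every bundle of generation $j$ into pieces by Theorem \ref{thm:cut}. Call a resulting piece \emph{settled} if the order of its frame is less than $(j+1)M$. If it is not settled and $j<2K$, intersect it with the cylinders of the $(j+1)$-nodes. The nonempty intersections are bundles of generation $j+1$.

\emph{3) Round.} Let $T$ be a settled piece with stem $y$, in the original coordinates, and suppose $|y|+2W<N$. Its tips have length at most $|y|+W+O(t)$, so $T$ is thick from depth $|y|+2W$. Divide it into the nonempty sets $T\cap[v']$ with $|v'|=|y|+2W$. Choose in each a flat cylinder of length $|v'|+t$; this has mass at least $\frac12p^{2W+t}\mu(T)$.

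Let $u$ be the least power of two with $u\ge\rho^{K-1}\mu(T)$. Replace each partial sum $x$ of the masses of the sets by $u\lfloor x/u+\vartheta\rfloor$, with a single $\vartheta$ uniform on $[0,1)$. This rounds all the masses to multiples of $u$, without bias, preserving their sum and changing each by less than $u$. Make each change uniformly on the chosen flat cylinder. Since $s\ge\frac23L$, we have $p^{3W}\ge\rho^{9/2}$, so this is a move with $|e|\le\rho^{K-6}$. The sets $T\cap[v']$ are now cells with stems $v'$.

\emph{4) Reset.} There remain the unsettled pieces of generation $2K$, and the settled pieces with $|y|+2W\ge N$. Such a piece $T$, with stem $y$, is \emph{reset} as follows. Its children are the cylinders $[y']\subseteq T$ with $|y'|=|y|+d$, each with stem $y'$. Make $f$ constant on each, so that its mass is the largest power of two not exceeding $\mu(T)P(y')/P(T)$. A child is a leaf if $|y'|\ge N$, and a cell otherwise.

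A piece that is not reset is divided into bundles or cells, and its children are the pieces into which those are cut. Their stems exceed its stem $y$ by at most $2W$ letters. Their depth is therefore at most $|y|+2W+D\le|y|+d$, and their weights add up to its weight. Stems grow from stage to stage, so we obtain a finite piece tree whose leaves have length at least $N$.

It remains to bound the variation of $f$. Two points of a cell with stem length $n$ have passed through the same stages and resets. They had equal densities after the last reset, or initially. A stage with stem $v$ applies at most $2K+3$ moves to a point, and these depend on the first $|v|+3d$ letters. So only the stages with $n-3d<|v|\le n$ can distinguish the two points. By induction on the moves, the ratio of their densities is at most $\big((1+\sqrt\rho)/(1-\sqrt\rho)\big)^{O(d)}\le2$.

\subsection{Proof of Theorem \ref{thm:lower}}
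Let $V$ be the expected total cost of all moves, and $Z$ the part due to shakes. Let $U$ be the expected sum of $P(T)$ over all pieces that are reset.

The sum in Lemma \ref{lem:tree} equals $\int\log(1/f)\,dP$ for the final density. Since $-\log(1+e)\le-e/\ln2+2e^2$, a move increases the expectation of this integral by at most twice its cost. By Jensen's inequality, resetting $T$ increases it by at most $P(T)$. Taking the best outcome of the construction, we get
\begin{equation}\label{eq:VU}
\Red(P,d)\le(2V+U)/N .
\end{equation}

Consider a stage with stem $v$, and write $\eta=\eta(\xi)\ge\delta$. Its shake costs $2^{O(t)}\eta^2P(v)$. It handles at most $2^{O(t)}$ bundles, so its cuts cost at most $2^{O(t)}\eta^2P(v)$. Its rounding costs at most $\rho^{-12}\delta^2P(v)$. Each piece of generation $2K$ lies in the cylinder of a $2K$-node, so these pieces have total probability at most $2^{O(t)}\delta^2P(v)$. The settled pieces that are reset, over all stages, are disjoint. Hence
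\begin{equation}\label{eq:VZ}
V+U\le\rho^{-13}Z+1 .
\end{equation}

Large values of $\eta$ occupy a small part of $[1,2)$, but the construction might visit them often. The next lemma rules this out, and is the reason for the shakes.

\begin{lemma}\label{lem:duality}
$Z^2\le c_1(1+V+U)\,N\Theta$, where $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Run the stages of each stem length in parallel, in $2K+4$ rounds: the shake, $2K+1$ cuts, the rounding and the reset. Take two independent runs of the construction, with densities $f$ and $f'$. Fix $\omega\in\Omega$, and follow $\Delta=\log f(\omega)-\log f'(\omega)$.

Let $\Phi(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. This function is $1$-Lipschitz, with values in $[0,\frac14]$. The function $\Phi(x)+x^2$ is piecewise linear, and its slope increases by $2$ at each integer. Hence $\Phi(x)+x^2-|x-k|$ is convex for every integer $k$.

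In a round of moves, condition on the past of both runs. Then $\Delta$ changes by $Y+O(e^2+e'^2)$, where $e$ and $e'$ are evaluated at $\omega$, and $Y=(e-e')/\ln2$ has mean zero. By Jensen's inequality, the expected increase of $\Phi(\Delta)$ is at least
\begin{equation}\label{eq:gain}
\big(\Ex|\Delta-k+Y|-|\Delta-k|\big)-O(\Ex e^2+\Ex e'^2)
\end{equation}
for any integer $k$. The first term is nonnegative. In a reset round, $\Phi(\Delta)$ changes by at most $\frac14$, and only if $\omega$ is reset in one of the runs.

Let $\pi_{n,\Xi}(\omega)$ be the probability that $\omega$ lies in one of the two shaken cylinders of a stage with stem length $n$ and with $\xi\in\Xi$. With probability $\pi_{n,\Xi}(\omega)^2$ this happens in both runs. The two stages then have the same stem $v$, namely the first $n$ letters of $\omega$. Before the shake, $\log\xi\equiv\log f(\omega)+\log P(v)$ modulo $1$, and similarly in the second run. So $|\Delta-k|\le\eta_\Xi/\ln2$ for some integer $k$. Moreover, $Y$ equals $0$ with probability $\frac12$, and $\pm2\eta_\Xi/\ln2$ with probability $\frac14$ each. The first term of \eqref{eq:gain} is then at least $\eta_\Xi/2$.

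Summing over all rounds and integrating over $\omega$ gives
\[
\frac12\sum_{n,\Xi}\eta_\Xi\int\pi_{n,\Xi}^2\,dP\le\frac14+O(V+U).
\]
On the other hand, $Z=\sum_{n,\Xi}\eta_\Xi^2\int\pi_{n,\Xi}\,dP$. By the Cauchy--Schwarz inequality,
\[
Z^2\le\Big(\sum_{n,\Xi}\eta_\Xi\int\pi_{n,\Xi}^2\,dP\Big)\cdot N\sum_\Xi\eta_\Xi^3 .\qedhere
\]
\end{proof}

Lemma \ref{lem:duality} and \eqref{eq:VZ} give $Z=O(\rho^{-13}N\Theta+\sqrt{N\Theta})$. Substitute this into \eqref{eq:VZ} and \eqref{eq:VU}, let $N\to\infty$, and use $\Theta\le\delta^2/\rho$. The result is $\Red(P,d)=O(\rho^{2K-27})$. Since $W/d\to1/(K+r+4)$,
\[
\underline E(P)\ge s^*\,\frac{2K-27}{K+r+4}.
\]
Letting $K\to\infty$ completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:all}}
For an arbitrary source, use the same scheme with $s=\frac23L$, $r=1$, $\beta_1=a^{\lceil2h/3\rceil}$ and $\eta\equiv\delta$. Rationality was used only in \eqref{eq:avail}, in the choice of $m_c$ and $\eps_c$, and in bounding $Z$.

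Each frame now has one tip, so there is one word $c$ per piece, and \eqref{eq:plan} reduces to $o_c+m_c+\eps_c=\tau$. Apart from spacers, $c$ extends $y$ by copies of $a$. The last part of Lemma \ref{lem:comb} therefore matches any mass in the range of \eqref{eq:avail} to within
\[
\xi P(c)\,p^{\,|y|+D-t_0-|c|}=2^{O(t)}\rho^jp^D=2^{O(t)}\rho^{\,j+3(K+3)/2}\le\bar\eps/4 .
\]
Aiming at $\bar m_c\pm\bar\eps/2$ gives two combs whose errors have opposite signs and size at most $\bar\eps$. A suitable mixture of the two is unbiased, so Theorem \ref{thm:cut} holds. Finally $Z\le N\delta^2$, and \eqref{eq:VU} and \eqref{eq:VZ} give $\Red(P,d)=O(\rho^{2K-13})$. Let $K\to\infty$. \hfill$\square$

\section{An Upper Bound for $\overline E(P)$}\label{sec:upper}

The following result and Theorem \ref{thm:lower} together prove Theorem \ref{thm:main}. The notation of Sections \ref{sec:cut} and \ref{sec:lower} is no longer in force.

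\begin{theorem}\label{thm:upper}
Every rational non-dyadic source satisfies $\overline E(P)\le2s^*$.
\end{theorem}

\subsection{Proof Outline}
If the redundancy is very small, then along most source paths the ratio of code space to probability stays almost constant for a long time. At each time, consider the shortest binary interval in the code space. If it is long, the code space has a short binary expansion, which gives an unusually good approximation to this constant. If it is short, its relative length lies unusually close to the lattice \eqref{eq:gcd}, which gives an unusually good approximation to the reciprocal. Either coincidence can occur. We show that they cannot keep recurring, by means of the following theorem of Schlickewei \cite{Schl}, in the form stated in \cite[Section 2.2]{Bilu}.

\smallskip
\noindent\textbf{Subspace Theorem.} \emph{Let $\Sigma$ be a finite set of primes. For each $\ell\in\Sigma\cup\{\infty\}$, let $F_{1,\ell},\dots,F_{k,\ell}$ be linearly independent linear forms in $k$ variables with rational coefficients. For every $\epsilon>0$, the solutions $\mathbf x\in\Z^k$ of $\prod_\ell\prod_i|F_{i,\ell}(\mathbf x)|_\ell\le\|\mathbf x\|_\infty^{-\epsilon}$ lie in finitely many proper subspaces of $\mathbb Q^k$.}

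\subsection{Proof of Theorem \ref{thm:upper}}

\begin{lemma}\label{lem:dio}
Fix $c,B,B'>0$ and an integer $k\ge1+(B+2)/c$. For all large $d$, there are no real $\zeta>0$, positive integers $N_1,\dots,N_k\le2^{Bd}$ and $\Sigma$-units $q_1,\dots,q_k$ such that:
\begin{enumerate}[(i)]
\item $|N_iq_i/\zeta-1|\le2^{-cd}/N_i$ for all $i$;
\item $|\ord_\ell(q_i/q_j)|\le B'd$ for all $i,j$ and all odd $\ell\in\Sigma$;
\item for some $\ell\in\Sigma$, $\ |\ord_\ell(q_i/q_j)|\ge2Bd$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale $\zeta$ and the $q_i$ so that the $q_i$ are integers with gcd $1$. Assume that $N_1$ is the largest $N_i$, and put $x_i=N_iq_i$. By (i), $|\log(q_i/q_j)|=O(d)$. With (ii) this gives $\ord_2(q_i/q_j)=O(d)$, and hence $\|\mathbf x\|_\infty\le2^{O(d)}$.

At infinity take the forms $x_1,\,x_2-x_1,\dots,x_k-x_1$, and at each prime take $x_1,\dots,x_k$. We have $x_1\le2\zeta$ and $|x_i-x_1|\le2\zeta2^{-cd}/N_i$. Also $\prod_{\ell\in\Sigma}|x_i|_\ell\le1/q_i\le2N_i/\zeta$. The double product is thus at most $4^kN_12^{-c(k-1)d}\le2^{-d}$.

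By the Subspace Theorem, $\mathbf x$ satisfies one of finitely many nontrivial integer relations $\sum_ib_ix_i=0$, which do not depend on $d$. But $0\le\ord_\ell N_i\le Bd$. So by (iii), for large $d$ the nonzero terms $b_ix_i$ have distinct $\ell$-adic valuations, and their sum cannot vanish.
\end{proof}

Let $\Enc$ have delay at most $d$ and redundancy $R$, defined with $\liminf$. Identify each bit string with its binary interval in $[0,1)$. Following \cite{SMFZ}, put
\[
\I(y)=\bigcup_{z\in\X^d}\Enc(yz),\qquad\mu(y)=|\I(y)|,\qquad r_d(y)=\sum_{z\in\X^d}P(z)\log\frac{P(z)\mu(y)}{\mu(yz)} .
\]
These sets shrink as $y$ is extended, and $\I(yz)\subseteq\Enc(yz)$. Distinct words $y,y'$ of equal length have disjoint sets. Otherwise one of two strings $\Enc(yz)$, $\Enc(y'z')$ would be a prefix of the other, contradicting the delay constraint.

The numbers $D_n=\Ex\log(P(X^n)/\mu(X^n))$ are therefore nonnegative and nondecreasing. We have $\Ex\,r_d(X^n)=D_{n+d}-D_n$, and $D_n\le\Ex|\Enc(X^{n+d})|-nH(P)$. Telescoping gives
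\begin{equation}\label{eq:avg}
\liminf_{N\to\infty}\frac1N\sum_{n<N}\Ex\,r_d(X^n)\le dR .
\end{equation}

Suppose that $J\subseteq\I(y)$ either contains or misses each $\I(yz)$, $z\in\X^d$. Let $T$ be the set of those $z$ for which it contains it, and let $\lambda=|J|/\mu(y)$. The inequality $\ln x\ge2(1-x^{-1/2})$, followed by the Cauchy--Schwarz inequality on $T$ and on its complement, gives
\begin{equation}\label{eq:hell}
r_d(y)\ge2-2\sqrt{P(T)\lambda}-2\sqrt{(1-P(T))(1-\lambda)}\ge\big(\sqrt{P(T)}-\sqrt\lambda\big)^2 .
\end{equation}

Fix $s^*<s_0<s_1<L$ and put $\epsilon=2^{-s_1d}$. We show that $R\ge\epsilon^2/(4d^4)$ for all large $d$, uniformly in $\Enc$. The theorem follows by letting $s_1\downarrow s^*$. Put $c=(s_1-s_0)/2$, $B=1+\log C$ and $k=\lceil1+(B+2)/c\rceil$.

Suppose that $R<\epsilon^2/(4d^4)$. By \eqref{eq:avg} and Markov's inequality, there is an $n_0$ such that, with probability at least $\frac12$,
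\begin{equation}\label{eq:good}
r_d(X^n)\le\epsilon^2\qquad\text{for all }n_0\le n\le n_0+d^3 .
\end{equation}
Let $\Pi_n=P(X_{n_0+1}\cdots X_n)$ and $V_n=\max_{\ell\ \mathrm{odd}}|\ord_\ell\Pi_n|$. Since $P$ is not dyadic, for some odd $\ell$ the sequence $\ord_\ell\Pi_n$ is a random walk whose steps are not identically zero. By the law of large numbers, or the central limit theorem if the drift is zero, $V_{n_0+d^3}>6Bk|\Sigma|d$ with probability tending to $1$. Fix a path $x$ on which both this and \eqref{eq:good} hold, and put $\xi=\mu(x^{n_0})$. Applying \eqref{eq:hell} with $y=x^n$ and $J=\I(x^{n+1})$ at each step, we obtain
\begin{equation}\label{eq:track}
\mu(x^n)=\xi\,\Pi_n\,\big(1+O(d^3\epsilon)\big).
\end{equation}

Now fix $n$ in the window. The maximal intervals among the $\Enc(x^nz)$, $z\in\X^d$, partition $\I(x^n)$. Let $J$ be a shortest one. Then $m=\mu(x^n)/|J|$ is an integer. The corresponding set $T$ is nonempty, so $P(T)\ge p^d$. As $s_1>L/2$, the ratio $\epsilon/\sqrt{P(T)}$ is exponentially small, and \eqref{eq:hell} gives
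\begin{equation}\label{eq:mT}
1/m=P(T)\,\big(1+O(\epsilon/\sqrt{P(T)})\big).
\end{equation}
There are two cases.

\emph{Case A: $P(T)>2^{-s_0d}$.} Then $m\le2\cdot2^{s_0d}\le2^{Bd}$. By \eqref{eq:track}, $m\cdot|J|/\Pi_n$ approximates $\xi$ with relative error $O(d^3\epsilon)\le2^{-cd}/m$.

\emph{Case B: $P(T)\le2^{-s_0d}$.} Let $g$ be the gcd in \eqref{eq:gcd} for length $d$ and parameter $s_0$. It is a $\Sigma$-unit, and $g\ge2^{-3s_0d/2}$ because $s_0>s^*$. Every word of $T$ is among those defining $g$, so $P(T)=m'g$ for an integer $1\le m'\le C^d$. By \eqref{eq:track} and \eqref{eq:mT}, $m'\cdot g\Pi_n/|J|$ approximates $1/\xi$ with relative error $O(d^3\epsilon/\sqrt{P(T)})$. This is at most $2^{-cd}/m'$, because
\[
m'\epsilon/\sqrt{P(T)}=\epsilon\sqrt{P(T)}/g\le2^{-(s_1-s_0)d}.
\]

For $i=1,\dots,2k|\Sigma|$, consider the first time at which $V_n\ge3Bdi$. At that time $V_n=3Bdi+O(1)$. Some $k$ of these times fall in the same case and have the same prime attaining the maximum in $V_n$. Their approximations satisfy (i) of Lemma \ref{lem:dio}, with $\zeta=\xi$ or $\zeta=1/\xi$. They satisfy (ii), with $B'=12Bk|\Sigma|+1$, and also (iii), since $|J|$ is a power of two and $g$ does not depend on $n$. This is impossible for large $d$. \hfill$\square$

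\section{Conclusions}\label{sec:conc}
The redundancy--delay exponent exists for every rational source, and is finite unless the source is dyadic. It is the value of a linear program. For non-dyadic rational sources it lies between $\frac43\log(1/p)$ and $2\log(1/p)$, at a position fixed by the prime factors of the probabilities. Within this class, both questions left open in \cite{SMFZ} are thereby answered: the size of the exponent, and the set of sources for which it is infinite.

For irrational sources we have proved only the lower bound of Theorem \ref{thm:all}. Our results are also asymptotic. The Subspace Theorem gives no explicit delay beyond which the converse applies, and the code of Section \ref{sec:lower} is an existence result with no claim to efficiency. It would be useful to have a low-complexity code with the optimal exponent.

\appendix

\begin{proof}[Proof of Corollary \ref{cor:values}]
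(i) The bounds restate $\frac23L\le s^*<L$. Equality holds if and only if $\gamma(\frac23L)=L$, that is, if and only if the point mass at $a$ is optimal in \eqref{eq:gamma} for every $\ell$ at $s=\frac23L$. The constraint is slack at this point mass. So it is optimal exactly when $|P(x)|_\ell\le|p|_\ell$ for all $x$ and $\ell$, which says that every $P(x)/p$ is an integer.

(ii) For each $\ell$, some letter $x$ has $|P(x)|_\ell=|1/C|_\ell$. The mixture of $a$ and $x$ with weights $s/L$ and $1-s/L$ is feasible. Hence $\gamma(s)\ge s+(1-s/L)\log C$, and this is at least $\frac32s$ for $s\le2L\log C/(2\log C+L)$.

(iii) Let $\theta$ be the weight of the likelier letter. The constraint reads $\theta\log(n/m)\le L-s$, and the objective is $\log|p|_\ell+\theta\log|n/m|_\ell$. Increasing $\theta$ helps only for the primes dividing $m$, so $\gamma(s)=L+\theta\log m$ with $\theta=\min\{1,(L-s)/\log(n/m)\}$. The equation $\gamma(s)=\frac32s$ is solved by $\theta=L/(3\log n-\log m)$ and $s=2\theta\log n$. Here $\theta\le1$, because $m+n\le n^3$.
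\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
By Kraft's inequality we can give each piece a binary interval of length equal to its weight, so that siblings receive disjoint subintervals of their parent's interval. Parse an infinite source sequence into leaves, and concatenate their bit strings. Let $\Enc(y)$ be the longest common prefix of the streams of all sequences in $[y]$. This is an encoder.

Suppose the input consists of complete phrases followed by an incomplete, possibly empty, phrase $y'$. Let $T$ be the last piece containing $[y']$, and let $y$ be its stem. The output contains the strings of the complete phrases followed by that of $T$, so the decoder knows those phrases and $y$. Since $[y']$ lies in no child of $T$, we have $|y'|<|y|+d$. Hence the delay is at most $d$.

The output length differs by a bounded amount from the total codelength of the complete phrases. By the renewal theorem and Wald's identity, the redundancy equals the sum in the statement divided by the mean phrase length. That sum is nonnegative, and the mean length is at least $N$.
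\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comb}]
Let $k$ be a large integer, and let $\omega_i=a^{i-1}ba^{k-i}$ for $1\le i\le k$. For each letter $x$, let $\varphi_x$ list all the letters once, beginning with a letter other than $x$. Then $\kappa=P(\varphi_x\omega_i)$ does not depend on $x$ or $i$. Writing $x^j$ here for $j$ copies of $x$, we take
\[
G=\bigcup_{x\in\X}\ \bigcup_{j=1}^n\ \bigcup_{i=1}^{k_{x,j}}[x^j\varphi_x\omega_i],\qquad1\le k_{x,j}<k,\quad k_{a,1}\ge2 .
\]
The cylinders are disjoint, so $P(G)=\kappa\sum k_{x,j}P(x)^j$. Put $t_0=1+|\X|+k$, and let $w_0,w_+,w_-$ be $a\varphi_a\omega_i$ for $i=1,2,k$.

To check (ii), first let $y=x^j$ with $j\le n$, and put $j'=\max(j,1)$. Then $[x^{j'}\varphi_x\omega_1]\subseteq G$, while $[x^{j'}\varphi_x\omega_k]$ misses $G$. For every other $y$, the set $G\cap[y]$ has depth at most $|y|+t_0$.

It remains to choose the digits $k_{x,j}$. The numbers $P(x)^j$ generate $C^{-n}\Z$, since the integers $A(x)^n$ have gcd $1$. List them by increasing $j$, starting with $p$. Each later one has order at most $C$ modulo the group generated by its predecessors, because $A(a)P(x)=A(x)p$ and $CP(x)^j=A(x)P(x)^{j-1}$. Working from last to first, we can write $\theta/\kappa=\sum k_{x,j}P(x)^j$ with $k_{a,1}\in\Z$ and all other digits in $\{1,\dots,C\}$. Those other digits contribute at most $B_0=C\sum_xP(x)/(1-P(x))$. Put $\theta_0=\kappa(B_0+2)$, and take $k>C$ with $(k-1)p\ge4(B_0+2)/p$. Then $2\le k_{a,1}<k$.

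For a general source use only $x=a$, and take $B_0=1$. Expand $\theta/\kappa-\sum_{j=2}^np^j$ greedily in the powers $p,\dots,p^n$, and add $1$ to every digit but the first. The first digit lies in $[2,k-1]$, the others lie in $[1,1+1/p]$, and the error is less than $p^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Fix an admissible triple. Put $\alpha=\xi\Lambda/u$ and $n=\lfloor\tau\sqrt\rho/\Lambda\rfloor$, so that $n\ge\tau\sqrt\rho/(2\Lambda)\ge1/(4\sqrt\rho)$. By Dirichlet's theorem there is a reduced fraction $m/q$ with $1\le q\le n$ and $|q\alpha-m|\le1/n$. Choose one for each $\xi$. We have $m\ge1$, since $n\alpha\ge\tau\sqrt\rho/(2u)>1$.

For $0\le i<q$, the point $i\alpha$ is within $1/q$ of $im/q$, and the latter points run through all multiples of $1/q$ modulo $1$. So for every $x$, some $x+i\xi\Lambda$ is within $2u/q$ of $u\Z$. Let $\eta(\xi)$ be the least power of two that is at least $\delta$, and at least $u/(q\sqrt\tau)$ for every admissible triple. Since $u\le2\rho\tau$ and $\tau\le4$, we get $\eta\le8\rho$, and (i) follows.

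For (ii), it suffices to cover each level set of $\eta$ by intervals whose length is the value of $\eta$ on it, and to bound the sum of the cubed lengths. The least possible value of $\eta$ contributes $O(\delta^2)$.

Any other $\xi$ has a triple and a fraction with $\eta(\xi)/2<u/(q\sqrt\tau)\le\eta(\xi)$. These data determine $\eta(\xi)$. They confine $\xi$ to an interval of length $2u/(qn\Lambda)\le4\eta(\xi)/\sqrt{\tau\rho}$, which is covered by $O(1/\sqrt{\tau\rho})$ intervals of length $\eta(\xi)$. Their contribution is $O(u^3/(q^3\tau^2\sqrt\rho))$.

Moreover, $1\le m\le2q\alpha\le4q\Lambda/u$. So $q\ge u/(4\Lambda)$, and there are at most $4q\Lambda/u$ values of $m$ for each $q$. One triple therefore contributes
\[
O\Big(\frac{u^2\Lambda}{\tau^2\sqrt\rho}\sum_{q\ge u/(4\Lambda)}\frac1{q^2}\Big)=O\Big(\frac{u\Lambda^2}{\tau^2\sqrt\rho}\Big)=O\Big(\frac{\delta^2}{\sqrt\rho}\Big).
\]
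There are $d^{O(1)}$ admissible triples, so the total is at most $\delta^2/\rho$ for large $d$.
\end{proof}

\end{document}
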